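\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\ea}{\mathrm E}
\newcommand{\la}{\mathrm L}

\title{\textbf{A Short Proof of Arbitrarily Slow Polynomial\\Convergence of Fictitious Play}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
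Abernethy, Lazarsfeld and Wibisono recently proved that for each integer $k\ge2$ there is a zero-sum game with $(k+1)^2-5$ actions per player in which fictitious play meets no ties after the first round and has duality gap $\Theta(t^{-1/k})$. We give a short, self-contained proof of their theorem. Our games, like theirs, are built recursively from rock-paper-scissors. The difference is that each new game replays the previous one from a fixed starting point, and the recursion keeps action counts orthogonal to scores. The new payoffs are then found by solving three linear systems in turn, and their signs are read off from a single limit.
\end{abstract}

\section{Introduction}

In fictitious play, proposed by \citet{brown}, two players repeat a game and each always picks a best reply to the other's record so far. \citet{robinson} showed that in a zero-sum game the duality gap of the empirical strategies tends to zero. Her argument bounds the gap after $t$ rounds of an $m\times n$ game by $O(t^{-1/(m+n-2)})$ \citep{shapiro}. \citet{karlin} conjectured that the true rate is $O(t^{-1/2})$ in every game.

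\citet{dp} refuted the conjecture when ties may be broken adversarially. \citet{wang} then found a game with gap $\Theta(t^{-1/3})$ and no ties after the first round. Most recently, \citet*{alw} obtained $\Theta(t^{-1/k})$ without ties for every $k$, so that no positive exponent works for all games.

Their proof is an induction on $k$ with a long inductive step. Most of the effort goes into showing that an overdetermined system of equations for the new payoffs has a solution with the right signs, and that this stays true at the next step. We choose a different inductive hypothesis, under which solvability comes down to a one-line identity. The resulting proof uses only elementary linear algebra and relies on no earlier result.

\subsection{Fictitious play and duality gap}

We write $e_i$ for a standard basis vector and $\one$ for an all-ones column whose size is clear from context. Inequalities involving vectors or matrices are entrywise.

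In the game with payoff matrix $A$, the row player maximizes and the column player minimizes. The \emph{duality gap} of mixed strategies $x,y$ is
\[
 \Gap_A(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j .
\]
\emph{Simultaneous fictitious play} keeps count vectors $x_t,y_t$, starting from $x_0=y_0=0$. In round $t$ the players pick $i\in\arg\max Ay_t$ and $j\in\arg\min A^\top x_t$, and set $x_{t+1}=x_t+e_i$ and $y_{t+1}=y_t+e_j$.

All our matrices are skew-symmetric. If $x_t=y_t=z_t$, the best responses of both players are then the maximizers of $Az_t$, and for $t\ge1$,
\begin{equation}\label{eq:gap}
 \Gap_A(z_t/t,z_t/t)=\frac2t\max_i(Az_t)_i .
\end{equation}

\subsection{Main result}

\begin{theorem}[\citealp*{alw}]\label{thm:main}
Let $k\ge2$ be an integer and $n_k=(k+1)^2-5$. There is a skew-symmetric matrix $\widehat A_k\in\Q^{n_k\times n_k}$ with a designated setup action for which the following holds. If simultaneous fictitious play starts from zero counts and both players take the setup action in round $0$, then in each round $t\ge1$ they have the same unique best response, and their common count vector $z_t$ satisfies
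\[
 \Gap_{\widehat A_k}(z_t/t,z_t/t)=\Theta(t^{-1/k}).
\]
\end{theorem}

The implied constants depend on the game. Like the original proof, ours gives an exact leading constant with relative error $O(t^{-1/k})$ (Lemma~\ref{lem:alltime}). We do not reduce the number of actions, and so do not answer the question of \citet{alw} whether $n$ actions can force the rate $t^{-\Theta(1/n)}$ without ties.

\subsection{Related work}

\paragraph{Lower bounds.}
\citet{dp} obtain the rate $\Theta(t^{-1/n})$ on the $n\times n$ identity matrix by nesting trajectories of a smaller game inside a larger one. Their use of ties is essential. \citet{wang} replays long segments of the rock-paper-scissors (RPS) trajectory at increasing heights, with counts that are polynomials in a phase index. He also adds a setup action that creates the initial scores and removes ties by small offsets. Lemma~\ref{lem:setup} is his argument, and our restart action is a variant of his setup action used inside the recursion.

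The closest work is \citet{alw}, and we keep its outline and terminology. The following ideas come from that paper:
\begin{itemize}
\item an induction on polynomial ``clocks'' that keeps one copy of the parent game and adds $2k+3$ actions;
\item early and late reset actions with opposite signs, interacting through a block $J-J^\top$;
\item the use of long reset runs to control signs;
\item checking best responses by working backward from the end of a segment.
\end{itemize}

What is new here is the fixed restart, together with conditions (II) and (III) of Definition~\ref{def:clock}. With these, several parts of the original proof are no longer needed. We do not classify the linear obstructions to the reset equations, rescale the phase index, or treat even $k$ separately (their Sections~7.1 and~7.2.1). We need no positive-weight hypothesis, and hence no second scale parameter with estimates uniform in it (Sections~7.2.3 and~7.3). We also need no endpoint detector and no shift of the phase boundaries (Sections~6.3 and~7.4.2).

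\citet{alw} report that the Cogentic team at Google obtained a similar result. We know of no public account of that proof.

\paragraph{Upper bounds.}
Karlin's rate does hold for diagonal matrices under lexicographic tie-breaking \citep*{alw21}, and for weighted generalizations of RPS under symmetric initialization \citep*{lpsw}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} describes the idea and Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:main} defines clocks and derives Theorem~\ref{thm:main} from their existence. The base case is in Section~\ref{sec:base}, and the inductive step is in Sections~\ref{sec:step} and~\ref{sec:proof}.

\section{Overview of the construction}\label{sec:overview}

By~\eqref{eq:gap}, we want the largest cumulative payoff, called the \emph{height}, to grow like $t^{1-1/k}$. We cut the trajectory into phases. Suppose that phase $q$ has length of order $q^{k-1}$ and ends at a height $h(q)$ of the same order. Then $q$ phases take time of order $q^k$, and the gap is of order $1/q$, that is, $t^{-1/k}$. The inductive step turns such a \emph{parent} game into one with $k+1$ in place of $k$.

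\paragraph{1. Replaying the parent from a fixed point.}
Phase $q$ of the new game begins with one play of a \emph{restart action}, followed by the parent's phases $q_0+1,\dots,q$, where $q_0$ is fixed. This \emph{bundle} raises the height by exactly $h(q)$. The new height $H$ therefore satisfies $H(q)-H(q-1)=h(q)$ and has degree $k$. So does the length $\ell(q)$ of the bundle.

\paragraph{2. Resetting the scores.}
The phase ends with runs of $2k+2$ \emph{reset actions}, during which the height stays constant. The early ones lower all the old scores. The late ones raise them back to their starting pattern, now at height $H(q)$.

\paragraph{3. Solving for the payoffs.}
Skew-symmetry makes one block of payoffs do two jobs. It determines how the reset moves the old scores, and also how the bundle moves the reset scores. The two requirements can conflict. We prevent this by maintaining two invariants: the counts of each phase are orthogonal to the scores at the end of each phase, and the length of phase $q$ is a fixed combination of $h(q)$ and $h(q-1)$.

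The first invariant reduces the consistency of the requirements to the identity
\[
 H(p)L(q)-H(q)L(p)=h(p)\ell(q)-h(q)\ell(p),
\]
where $L(q)$ is the length of the new phase. The second, together with the fixed restart, makes $\ell$ a combination of $H$ and $h$. A suitable combination $L$ of $H$ and $h$ then satisfies the identity, and this choice of $L$ is the second invariant for the new game.

\section{Technical preliminaries for the construction}\label{sec:prelim}

\subsection{Scores and words}

Let $A$ be skew-symmetric, and fix a total \emph{priority order} on its actions. A \emph{score vector} $u$ has one entry for each action. Its \emph{height} is its largest entry, and its \emph{leader} is the action of highest priority that attains the height. Playing action $i$ replaces $u$ by $u+Ae_i$.

A \emph{word} $W$ is a sequence of actions, $|W|$ is its length, and its \emph{count vector} records how often each action occurs. We write $i^n$ for a run of $n$ plays of $i$. A word is \emph{valid from $u$} if, when it is played starting at $u$, each action is the leader at its turn. Adding a multiple of $\one$ to $u$ does not affect validity. Since $A_{ii}=0$, the height never decreases along a valid word.

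\subsection{Polynomial data}\label{sec:poly}

Let $\PP_d$ be the space of rational polynomials of degree at most $d$. We call a vector of polynomials a \emph{basis} of $\PP_d$ if its entries form one. For bases $a,b$ of $\PP_d$ we use two standard facts.
\begin{itemize}
\item Each vector with entries in $\PP_d$ equals $Ma(q)$ for a unique rational matrix $M$.
\item Each rational polynomial in $(p,q)$ of degree at most $d$ in each variable equals $a(p)^\top Mb(q)$ for a unique rational matrix $M$.
\end{itemize}
In both cases $M$ solves a nonsingular linear system, so it depends continuously on the coefficients of the bases and of the given polynomials. Limits of polynomials are always taken coefficientwise.

\section{Proof of the main theorem}\label{sec:main}

\subsection{Definition of a clock}

\begin{definition}[Order-$k$ clock]\label{def:clock}
Let $k\ge2$. An \emph{order-$k$ clock} consists of a rational skew-symmetric matrix $A$ with a priority order, words $W(q)$, rational score vectors $u(q)$, a vector $c(q)$ of polynomials whose span is $\PP_{k-1}$, a rational polynomial $h$ of degree $k-1$ with positive leading coefficient, and rationals $\mu,\nu>0$. For all sufficiently large integers $p,q$, we require the following.
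\begin{enumerate}[label=\textup{(\Roman*)}]
\item \textbf{Exact trajectory.} The \emph{phase} $W(q)$ is valid from $u(q-1)$, has count vector $c(q)$, and ends at $u(q)$, which has height $h(q)$.
\item \textbf{Phase length.} $|W(q)|=\mu h(q)+\nu h(q-1)$, and $\mu h(q)$ is an integer.
\item \textbf{Orthogonality.} $c(p)^\top u(q)=0$.
\item \textbf{Flat ending.} Whenever at most $h(q)$ plays of $W(q)$ remain, the height already equals $h(q)$.
\end{enumerate}
\end{definition}

\subsection{Removing ties and realizing the initial scores}

Take a clock whose conditions hold from index $q_0$ onward. The infinite word $W(q_0+1)W(q_0+2)\cdots$ is valid from $u_0:=u(q_0)$. Let $u_t$ be the score vector after its first $t$ plays.

\begin{lemma}[Setup action]\label{lem:setup}
There is a rational skew-symmetric matrix $\widehat A$ with one additional action such that, if both players take that action in round $0$, fictitious play afterward follows this infinite word with unique best responses. Moreover, $\max_i(\widehat Az_t)_i$ differs from the height of $u_{t-1}$ by $O(1)$.
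\end{lemma}

\begin{proof}
Let $D\ge1$ be a common denominator of the entries of $A$ and $u_0$. Choose rationals $\beta_i\in(0,1/D)$ that strictly increase with the priority of $i$. The entries of each $u_t$ lie in $D^{-1}\Z$, so the leader of $u_t$ is the unique maximizer of $u_t+\beta$. Choose an integer $K$ with $f:=u_0+\beta+K\one>0$, and put
\[
 \widehat A=\begin{pmatrix}A&f\\-f^\top&0\end{pmatrix}.
\]
After round $0$ the scores are $(f,0)$. By induction on $t\ge1$, in round $t$ the clock's actions have scores $u_{t-1}+\beta+K\one$ and the setup action has score at most $0$. Indeed, the largest of the former scores starts positive and never decreases, so both players choose the leader of $u_{t-1}$, and this play lowers the setup score.
\end{proof}

\subsection{The duality gap at every integer time}

\begin{lemma}[All integer times]\label{lem:alltime}
If the clock has order $k$, the game of Lemma~\ref{lem:setup} has a constant $\kappa>0$ with
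\[
 \Gap_{\widehat A}(z_t/t,z_t/t)=\kappa\,t^{-1/k}\bigl(1+O(t^{-1/k})\bigr).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the leading coefficient of $h$, and suppose that round $t$ belongs to phase $q$. The height of $u_{t-1}$ lies between $h(q-1)$ and $h(q)$. Summing the lengths in (II) gives the elapsed time. Thus
\[
 \max_i(\widehat Az_t)_i=\alpha q^{k-1}\bigl(1+O(1/q)\bigr),\qquad
 t=\frac{(\mu+\nu)\alpha}{k}\,q^k\bigl(1+O(1/q)\bigr).
\]
Eliminate $q$ and apply~\eqref{eq:gap}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:base} below gives an order-$2$ clock with $3$ actions. Theorem~\ref{thm:step} raises the order from $k$ to $k+1$ at a cost of $2k+3=(k+2)^2-(k+1)^2$ actions. Hence for each $k\ge2$ there is an order-$k$ clock with $(k+1)^2-6$ actions. Lemma~\ref{lem:setup} adds one more action and gives unique best responses, and Lemma~\ref{lem:alltime} gives the rate.
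\end{proof}

\section{The base case \texorpdfstring{$k=2$}{k=2}: rock--paper--scissors}\label{sec:base}

\begin{proposition}[RPS clock]\label{prop:base}
Give the actions $1,2,3$ increasing priority. The data
\[
 A=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix},\qquad
 W(q)=3^{3q-2}\,1^{3q-1}\,2^{3q},\qquad
 u(q)=\begin{pmatrix}-2q\\q\\q\end{pmatrix},
\]
with $c(q)=(3q-1,\,3q,\,3q-2)^\top$, $h(q)=q$, $\mu=6$ and $\nu=3$, form an order-$2$ clock.
\end{proposition}

\begin{proof}
A play of $i$ raises the score of $i+1$ by one and lowers that of $i-1$ by one, with indices modulo $3$. The three runs therefore move the scores as follows:
\[
 (-2q+2,\,q-1,\,q-1)\ \to\ (q,\,-2q+1,\,q-1)\ \to\ (q,\,q,\,-2q)\ \to\ (-2q,\,q,\,q).
\]
In each run the played action leads at the start, and the rising action takes the lead exactly at the end. In the first run this happens one play after action $1$ draws level, because action $3$ wins the tie. This proves (I).

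The entries of $c$ span $\PP_1$. We have $|W(q)|=9q-3=6q+3(q-1)$, which is (II), and $-2(3p-1)+3p+(3p-2)=0$, which is (III). The height equals $q$ throughout the last two runs, which gives (IV).
\end{proof}

\section{The one-step theorem and the restart/reset equations}\label{sec:step}

\begin{theorem}[One-step construction]\label{thm:step}
If there is an order-$k$ clock with $m$ actions, then there is an order-$(k+1)$ clock with $m+2k+3$ actions.
\end{theorem}

For the rest of the paper, fix an order-$k$ clock, the \emph{parent}, and put $\sigma=\mu+\nu$. Choose $q_0$ so large that for all $p,q\ge q_0$ the clock conditions hold and
\begin{equation}\label{eq:q0}
 h(q)>0,\qquad h(q)-h(q-1)\le\frac{h(q)}{2\mu}.
\end{equation}

\subsection{The restart action and the parent bundle}

Put $\lambda=h(q_0)$. Add a \emph{restart action} $g$ with top priority, and define
\[
 B=\begin{pmatrix}A&\lambda\one\\-\lambda\one^\top&0\end{pmatrix},\qquad
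 s=\begin{pmatrix}u(q_0)-\lambda\one\\0\end{pmatrix},\qquad
 V(q)=g\,W(q_0+1)\cdots W(q).
\]
The $m+1$ actions of $B$ are the \emph{old actions}, and $V(q)$ is the \emph{bundle}. Note that $s\le0$ and $s_g=0$. Let $v(q)$ be the count vector of $V(q)$, and set
\[
 \ell(q)=|V(q)|,\qquad H(q)=\frac{\ell(q)+\nu h(q)}{\sigma},\qquad \phi(q)=\lambda\bigl(1-\ell(q)\bigr).
\]

\begin{lemma}[The bundle]\label{lem:bundle}
For $p,q\ge q_0$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In the game $B$, the word $V(q)$ is valid from $s$. It ends at height $h(q)$, with $g$ strictly below that height. If $g$ has been played and $\rho$ plays remain, the height is at least $h(q)-\rho/(2\mu)$.
\item The entries of $v$ are polynomials whose span is $\PP_k$. Also $H(q)-H(q-1)=h(q)$, so $H$ has degree $k$ and a positive leading coefficient.
\item $v(q)^\top s=\phi(q)$ and $v(p)^\top Bv(q)=\phi(q)-\phi(p)$.
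\end{enumerate}
\end{lemma}

\begin{proof}
(a) The leader of $s$ is $g$. Playing it gives the scores $(u(q_0),0)$, of height $\lambda>0$. From then on the score of $g$ only falls, and the parent follows its own phases. Consider a phase $W(j)$ of the bundle that has not yet reached its final height. By (IV) it has more than $h(j)$ plays left, and by~\eqref{eq:q0} it has at most $h(j)/(2\mu)$ left to gain. Summing over these phases bounds the remaining gain by $\rho/(2\mu)$.

(b) We have $v(q)=(Z(q),1)$ with $Z(q)=\sum_{j=q_0+1}^q c(j)$. Summation maps $\PP_{k-1}$ onto the polynomials in $\PP_k$ that vanish at $q_0$, and the last entry of $v$ supplies the constants. By (II), we have the polynomial identity $\ell(q)-\ell(q-1)=\mu h(q)+\nu h(q-1)$. Adding $\nu h(q)-\nu h(q-1)$ gives $\sigma h(q)$.

(c) By (III), $Z(p)$ is orthogonal to $u(q_0)$ and to $AZ(q)=u(q)-u(q_0)$. Since $\one^\top Z=\ell-1$, only the terms containing $\lambda$ survive, and these give both formulas.
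\end{proof}

From now on we treat $v,\ell,H,\phi$ as polynomials. The equations in (b) and (c) are then polynomial identities, as is
\begin{equation}\label{eq:ell}
 \ell(q)=\sigma H(q)-\nu h(q)=\mu h(q)+\sigma H(q-1).
\end{equation}

\subsection{The reset equations}

Add \emph{reset actions} $a_1,\dots,a_{2k+2}$. The first $k+1$ are \emph{early} and the others are \emph{late}. From lowest to highest priority, the order is: the parent's actions in their own order, then $a_1,\dots,a_{2k+2}$, then $g$. With the old actions listed first, the new matrix, score vectors and phases are
\begin{equation}\label{eq:new}
\begin{gathered}
 G=\begin{pmatrix}B&P\\-P^\top&J-J^\top\end{pmatrix},\qquad
 u_+(q)=H(q)\one+\begin{pmatrix}s\\-J^\top r(q)\end{pmatrix},\\[4pt]
 W_+(q)=V(q)\,a_1^{r_1(q)}\cdots a_{2k+2}^{r_{2k+2}(q)} .
\end{gathered}
\end{equation}
The matrices $P$ and $J$ and the vector $r(q)$ of run lengths come from the next proposition. We split $P=[P_\ea\mid P_\la]$ and $r=(r_\ea,r_\la)$ into early and late parts, and write $L(q)=\ell(q)+\one^\top r(q)$ for the length of $W_+(q)$.

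\begin{proposition}[Reset data]\label{prop:reset}
There are rational matrices $P,J$, a vector $r$ with entries in $\PP_k$, and an integer $T>1/\sigma$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The entries of $r(q)$ are positive integers for large $q$, and $\one^\top r=\sigma TH-\mu h$.
\item $J$ is strictly lower triangular with all entries below the diagonal positive. Moreover, $P_\ea<-1/(2\mu)$ and $P_\la>0$.
\item Identically in $p$ and $q$,
\begin{align}
 Bv(q)+Pr(q)&=h(q)\one, \tag{R1}\label{R1}\\
 -P^\top v(q)+Jr(q)-J^\top r(q-1)&=h(q)\one, \tag{R2}\label{R2}\\
 r(p)^\top Jr(q)&=H(p)L(q)+\phi(q). \tag{R3}\label{R3}
\end{align}
\end{enumerate}
\end{proposition}

Equations \eqref{R1} and \eqref{R2} say that $W_+(q)$ takes $u_+(q-1)$ to $u_+(q)$, on the old and the reset actions respectively. Equation~\eqref{R3} will give orthogonality for the new clock.

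\section{Proof of the one-step theorem}\label{sec:proof}

\subsection{Solving the reset equations with the required signs}

\begin{proof}[Proof of Proposition~\ref{prop:reset}]
Let
\[
 b(q)=\Bigl(1,\ q,\ \dots,\ q^{k-1},\ H(q)-\sum_{i<k}q^i\Bigr)^{\!\top},
\]
so that $b$ is a basis of $\PP_k$ and $\one^\top b=H$. Let $T$ tend to infinity through the positive integers for which $\mu Tb$ and $\nu Tb$ have integer coefficients. Set
\[
 r_\ea=\mu Tb-\mu h\,e_{k+1},\qquad r_\la=\nu Tb,\qquad
 J=\begin{pmatrix}T^{-2}N&0\\C&T^{-2}N\end{pmatrix},
\]
where the $(k+1)\times(k+1)$ matrix $N$ has ones below the diagonal and zeros elsewhere. Both $r_\ea$ and $r_\la$ are bases of $\PP_k$ whose entries have positive leading coefficients. Since $\mu h(q)$ is an integer by (II), property (i) holds. With~\eqref{eq:ell} it gives
\begin{equation}\label{eq:L}
 L(q)=\sigma TH(q)+\sigma H(q-1)=\sigma(T+1)H(q)-\sigma h(q).
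\end{equation}
We now determine $C$, $P_\ea$ and $P_\la$ in turn, using the facts in Section~\ref{sec:poly} and the limits $r_\ea/T\to\mu b$, $r_\la/T=\nu b$ and $L/T\to\sigma H$.

\smallskip\noindent\textbf{Step 1: \eqref{R3} determines $C$.}
The equation reads
\[
 r_\la(p)^\top C\,r_\ea(q)=H(p)L(q)+\phi(q)-T^{-2}\bigl(r_\ea(p)^\top Nr_\ea(q)+r_\la(p)^\top Nr_\la(q)\bigr),
\]
and it has a unique solution $C$. Divide by $T$ and regard $TC$ as the unknown. The limiting equation is $\mu\nu\,b(p)^\top Yb(q)=\sigma H(p)H(q)$. Since $H=\one^\top b$, we get
\[
 TC\to\frac{\sigma}{\mu\nu}\,\one\one^\top .
\]

\smallskip\noindent\textbf{Step 2: the early rows of \eqref{R2} give $P_\ea$.}
These rows read
\[
 -P_\ea^\top v(q)=h(q)\one+C^\top r_\la(q-1)+T^{-2}\bigl(N^\top r_\ea(q-1)-Nr_\ea(q)\bigr).
\]
By Step~1 and~\eqref{eq:ell}, the right side tends to
\[
 \Bigl(h(q)+\frac\sigma\mu H(q-1)\Bigr)\one=\frac{\ell(q)}{\mu}\,\one=\frac1\mu\,\one\one^\top v(q).
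\]
Some $k+1$ entries of $v$ form a basis of $\PP_k$. So we can solve the equation by adding to $-\one\one^\top/\mu$ a rational correction in the corresponding $k+1$ rows, and this correction tends to zero. Thus
\[
 P_\ea\to-\frac1\mu\,\one\one^\top .
\]

\smallskip\noindent\textbf{Step 3: \eqref{R1} determines $P_\la$.}
The equation $P_\la r_\la=h\one-Bv-P_\ea r_\ea$ has a unique solution. After division by $T$, the limiting equation is $\nu Yb=\one\one^\top b$. Hence
\[
 P_\la\to\frac1\nu\,\one\one^\top .
\]
The three limits show that (ii) holds once $T$ is large. Fix such a $T>1/\sigma$.

\smallskip\noindent\textbf{Step 4: the late rows of \eqref{R2} hold automatically.}
Let $\varepsilon(q)$ be the left side of \eqref{R2} minus its right side. Then
\[
 r(p)^\top\varepsilon(q)=-v(q)^\top Pr(p)+r(p)^\top Jr(q)-r(q-1)^\top Jr(p)-h(q)\bigl(L(p)-\ell(p)\bigr).
\]
By \eqref{R1} with Lemma~\ref{lem:bundle}(c), and by \eqref{R3},
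\begin{align*}
 v(q)^\top Pr(p)&=h(p)\ell(q)+\phi(q)-\phi(p),\\
 r(p)^\top Jr(q)-r(q-1)^\top Jr(p)&=H(p)L(q)-H(q-1)L(p)+\phi(q)-\phi(p).
\end{align*}
The terms in $\phi$ cancel. Since $H(q-1)+h(q)=H(q)$, we are left with
\[
 r(p)^\top\varepsilon(q)=\bigl[H(p)L(q)-H(q)L(p)\bigr]-\bigl[h(p)\ell(q)-h(q)\ell(p)\bigr].
\]
By~\eqref{eq:L} and~\eqref{eq:ell}, both brackets equal $\sigma\bigl(h(p)H(q)-h(q)H(p)\bigr)$. So $r(p)^\top\varepsilon(q)=0$ identically. The early entries of $\varepsilon$ vanish by Step~2, and the entries of $r_\la$ are linearly independent. Therefore the late entries of $\varepsilon$ vanish too.
\end{proof}

\subsection{Best-response verification}

\begin{proposition}[The new phases are valid]\label{prop:valid}
For large $q$, the word $W_+(q)$ is valid from $u_+(q-1)$ in the game $G$ and ends at $u_+(q)$. The height equals $H(q)$ from the end of the bundle to the end of the phase.
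\end{proposition}

\begin{proof}
Take $q>q_0$ so large that $r(q-1)$ and $r(q)$ have positive integer entries. We compute the scores along $W_+(q)$ and check that each play is by the leader.

\smallskip\noindent\textbf{Scores after each part.}
After the bundle, the old scores are $H(q-1)\one+s+Bv(q)$. Their maximum is $H(q)$ by Lemma~\ref{lem:bundle}. By \eqref{R2}, the reset scores at that moment are
\[
 H(q-1)\one-J^\top r(q-1)-P^\top v(q)=H(q)\one-Jr(q).
\]
The reset runs add $Pr(q)$ to the old scores and $(J-J^\top)r(q)$ to the reset scores. By \eqref{R1}, the result is $u_+(q)$.

\smallskip\noindent\textbf{During the bundle.}
At the start no score exceeds $H(q-1)$, and $g$ attains this value, so $g$ leads. By Lemma~\ref{lem:bundle}(a), it suffices to show that before each later play of the bundle, all reset scores are strictly below the largest old score.

A late score starts at most at $H(q-1)$ and falls with every play, because $P_\la>0$. The largest old score never falls below $H(q-1)$.

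An early score rises by more than $1/(2\mu)$ with every play and ends the bundle at most at $H(q)$. When $\rho\ge1$ plays remain, it is therefore strictly below $H(q)-\rho/(2\mu)$. The largest old score is at least this value by Lemma~\ref{lem:bundle}(a).

\smallskip\noindent\textbf{During the reset.}
Write $r(q)=r'+r''$, where $r'$ counts the reset plays already made and $r''$ those that remain. The reset scores are
\[
 H(q)\one-Jr(q)+(J-J^\top)r'=H(q)\one-Jr''-J^\top r'\le H(q)\one .
\]
Suppose the next play is $a_i$. Then $r'$ is supported on indices at most $i$, $r''$ is supported on indices at least $i$, and $r''_i>0$. As $J$ is strictly lower triangular, $a_i$ has score exactly $H(q)$. Each $a_j$ with $j>i$ is lower by at least $J_{ji}r''_i>0$, and each $a_j$ with $j<i$ has lower priority.

It remains to compare with the old actions. At the start of the reset, $g$ is strictly below $H(q)$, while the parent's actions are at most at $H(q)$ and lose ties to $a_1$. Each early play lowers every old score. Each late play raises every old score, and the last one leaves them at $H(q)\one+s\le H(q)\one$. So at all times strictly inside the reset, the old scores are strictly below $H(q)$.
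\end{proof}

\subsection{The new clock}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The rational skew-symmetric matrix $G$ has $m+1+(2k+2)$ actions. We check that it forms an order-$(k+1)$ clock with the data in~\eqref{eq:new} and
\[
 c_+=(v,r),\qquad h_+=H,\qquad \mu_+=\sigma T,\qquad \nu_+=\sigma .
\]
The entries of $c_+$ lie in $\PP_k$. By Lemma~\ref{lem:bundle}(b) they span it, and $H$ has degree $k$ with positive leading coefficient.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item This is Proposition~\ref{prop:valid}.
\item The length formula is~\eqref{eq:L}, and $\mu_+H(q)=\one^\top r(q)+\mu h(q)$ is an integer.
\item By Lemma~\ref{lem:bundle}(c) and \eqref{R3},
\[
 c_+(p)^\top u_+(q)=H(q)L(p)+\phi(p)-r(q)^\top Jr(p)=0 .
\]
\item The height equals $H(q)$ throughout the reset. The reset has $\sigma TH(q)-\mu h(q)$ plays, which is at least $H(q)$ for large $q$ because $\sigma T>1$.\qedhere
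\end{enumerate}
\end{proof}

\end{document}
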